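\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}[1]{\mathrm{e}^{#1}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\df}{\mathsf{d}}

\begin{document}
\title{\bf Shrinking tubular neighbourhoods of hypersurfaces
in arbitrary magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
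\maketitle

\begin{abstract}
\noindent
The magnetic Dirichlet Laplacian in a layer of half-width $\eps$ in $\R^d$
is studied without any bound on the magnetic field.
The layer is built over a complete $C^2$ hypersurface of bounded curvature,
or over any open part of one.
We show that the Laplacian is close, in a norm-resolvent sense,
to a scalar magnetic Schr\"odinger operator on the hypersurface
whose electric potential is the geometric potential plus a non-negative function.
The error is uniform over all fields:
it is $\mathcal{O}(\eps)$ for $d=2$, which is optimal,
$\mathcal{O}(\eps^{1/2}|\ln\eps|)$ for $d=3$,
and $\mathcal{O}(\eps^{1/4})$ in all higher dimensions.
For bounded tangential fields we also find the exact order of the error
of the conventional effective Hamiltonian,
with the vector potential averaged across the layer.
This order is $\eps^2$ whenever the mean curvature is Lipschitz.
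\end{abstract}

\section{Introduction}

Let $\Sigma$ be a hypersurface in $\R^d$, $d\geq2$,
with unit normal $n$ and bounded principal curvatures.
A charged particle trapped in the layer
\[
 \Omega_\eps:=\{x+t\,n \mid x\in\Sigma,\ |t|<\eps\}
\]
is described by the Dirichlet realization $-\Delta_{D,A}^{\Omega_\eps}$
of $(-i\nabla+A)^2$.
Krej\v{c}i\v{r}\'ik, Raymond and Tu\v{s}ek \cite[Thm.~7.1]{KRT} proved that
\begin{equation}\label{old}
 -\Delta_{D,A}^{\Omega_\eps}-\Big(\frac{\pi}{2\eps}\Big)^2
 \ \xrightarrow[\eps\to0]{}\
 h_\eff:=(-i\nabla+A_\eff)^2+V_\eff
\end{equation}
in a norm-resolvent sense, with error $\mathcal{O}(\eps)$.
Here $A_\eff$ is the pull-back of $A$ to $\Sigma$
and $V_\eff$ is the geometric potential \eqref{Veff}.
Their theorem has two quantitative hypotheses.
The curvatures must have bounded gradient and Laplacian,
and $A$ must vary by $\mathcal{O}(\eps)$ across the layer,
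which amounts to a bound on the tangential magnetic field.
What is left of \eqref{old} when both are dropped?
Is the motion still governed by a local scalar operator on $\Sigma$
if the field is arbitrarily strong and varies on scales far below $\eps$?
And how large is the error really, when the tangential field is bounded?

Our main result is that the reduction of dimension
needs no hypothesis on the size of the field.
For every $A$ there are a vector potential $a_\eps$
and a function $W_\eps\geq0$ on $\Sigma$ such that
\begin{equation}\label{new}
 -\Delta_{D,A}^{\Omega_\eps}-\Big(\frac{\pi}{2\eps}\Big)^2
 \ \approx\
 h_\eps:=(-i\nabla+a_\eps)^2+V_\eff+W_\eps\,,
\end{equation}
the norm of the resolvent difference being at most $C\delta_\eps$, where
\begin{equation}\label{rate}
 \delta_\eps:=
 \begin{cases}
  \eps & \text{if } d=2,\\
  \eps^{1/2}|\ln\eps| & \text{if } d=3,\\
  \eps^{1/4} & \text{if } d\geq4
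 \end{cases}
\end{equation}
(Theorem~\ref{Thm.main}).
The constant $C$ is \emph{independent of $A$},
so the field may depend on $\eps$ in any way.
The geometry enters $C$ only through a bound on the curvatures.
If $\Sigma$ is not complete, we ask that it be an open part
of a complete hypersurface obeying the same bound.
The term $W_\eps$ cannot be omitted,
and no uniform rate better than $\eps$ is possible
(Section~\ref{Sec.opt}).
The rate is therefore optimal for $d=2$.
For $d\geq3$ we do not know the best uniform rate.

Our second result answers the last question
(Theorem~\ref{Thm.exact} and Corollary~\ref{Cor.exact}).
Suppose that the tangential field is bounded,
and replace $A_\eff$ in \eqref{old} by a transverse average of $A$.
Then the error is bounded above and below by multiples of
$\eps^2+\omega(\eps)$, where $\omega$ is a modulus of smoothness
of the mean curvature.
Under the hypotheses of \cite{KRT} this is of order $\eps^2$.
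The rate $\eps$ in \eqref{old} requires only that the mean curvature
be H\"older continuous of order $1/2$.

The thin-layer limit has a long history, for which we refer to \cite{DE,KRT}.
Let us describe the works closest to ours.
Krej\v{c}i\v{r}\'ik and Raymond \cite{KR} treat strips and tubes
in a fixed smooth field multiplied by a constant of size up to $\eps^{-1}$.
At that size they find an additional potential in strips,
which is the prototype of $W_\eps$.
Haag, Lampart and Teufel \cite{HLT}, building on \cite{HL},
cover fields of size $1$ and $\eps^{-1}$ in very general waveguides.
They obtain corrections to $A_\eff$ and spectral approximations of higher order,
assuming bounds on all derivatives of the data.
The abstract reduction of \cite{KRRS} requires a bound on the commutator
of the longitudinal derivative with the transverse projection.
Weakly regular fixed potentials in bounded tubes are treated in \cite{BOV}.
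Rough curvature was handled by Krej\v{c}i\v{r}\'ik and \v{S}ediv\'akov\'a \cite{KS}
for non-magnetic tubes about curves.
Their upper bound in terms of an $L^2$ modulus of continuity
is the precursor of our $\omega$.
We know of no earlier estimate that is uniform over all fields.
In spirit, \eqref{new} is related to the theorem of Dal Maso and Mosco \cite{DM}
that limits of arbitrary Dirichlet problems
are described by non-negative measure potentials.

For an arbitrary field there is no unperturbed problem to expand around.
We show instead that any two states of bounded energy
are almost proportional on each normal segment.
This comes from monotonicity formulae for their Gram determinant,
modelled on the scalar formulae of Alt, Caffarelli and Friedman \cite{ACF}
and of Poon \cite{Poon}.
A minimax argument in the manner of Ky Fan \cite{Fan}
then selects one transverse profile which serves all states,
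and $h_\eps$ is the Born--Oppenheimer operator of that profile.
The selection gives no closed formula for the profile.

Sections~\ref{Sec.pre} and~\ref{Sec.Laplace} fix the setting,
and Section~\ref{Sec.compar} passes to a simpler operator.
The almost proportionality is proved in Section~\ref{Sec.rank}
and the profile is constructed in Section~\ref{Sec.profile}.
The main theorem follows in Section~\ref{Sec.reduction}.
Section~\ref{Sec.exact} deals with bounded tangential fields,
and Section~\ref{Sec.spec} with eigenvalues.

\section{Geometric preliminaries}\label{Sec.pre}

Let $\Sigma\subset\R^d$ be an oriented $C^2$ hypersurface
with metric $g$, Weingarten map $L$
and principal curvatures $\kappa_1,\dots,\kappa_{d-1}$. Put
\begin{equation}\label{Veff}
 M:=\sum_\mu\kappa_\mu\,,\qquad
 V_\eff:=-\frac12\sum_\mu\kappa_\mu^2+\frac14M^2 .
\end{equation}
With $I:=(-1,1)$, the layer is the image of $\Sigma\times I$
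under $\mathscr{L}(x,u):=x+\eps u\,n(x)$.
Throughout the paper,
\begin{equation}\label{Ass.basic}
 \fbox{$|\kappa_\mu|\leq\varrho^{-1},\qquad \eps<\varrho,\qquad
 \mathscr{L}$ is injective.}
\end{equation}
We fix $k\geq2+\sup|V_\eff|$ and take $\eps\leq\eps_0$.
Unless stated otherwise, $\eps_0$ and the positive constants $c,C,C_0,\dots$
depend only on $d$, $\varrho$ and $k$.

In Sections~\ref{Sec.compar}--\ref{Sec.reduction} we also assume that
\begin{equation}\label{Ass.ext}
 \fbox{\parbox{0.78\textwidth}{$\Sigma$ is an open subset of a complete
 immersed $C^2$ hypersurface $\hat\Sigma$ without boundary,
 on which $|\kappa_\mu|\leq\varrho^{-1}$.}}
\end{equation}
This is automatic if $\Sigma$ is complete.
No regularity of $\partial\Sigma$ is required.

We shall use some standard facts, valid when $\hat\Sigma$ is smooth.
By the Gauss equation the sectional curvature is bounded,
so $\mathrm{Ric}\geq-K$ with $K=K(d,\varrho)>0$.
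At a uniform scale, $\hat\Sigma$ is a graph with bounded second derivatives.
Hence the heat kernel $p_s(x,\cdot)$ of $\hat\Sigma$ is a probability density,
and it is bounded together with its gradient and Laplacian,
locally uniformly in $s>0$.
Moreover,
\begin{equation}\label{BE}
 |\nabla\ee{s\Delta}F|\leq\ee{Ks}\,\ee{s\Delta}|\nabla F|\,,\qquad
 \ee{s\Delta}(F^2)-(\ee{s\Delta}F)^2\leq2s\,\ee{2Ks}\,\ee{s\Delta}|\nabla F|^2
\end{equation}
for real $F$ in $W^{1,1}(\hat\Sigma)$ and $H^1(\hat\Sigma)$, respectively
\cite[Thms.~3.2.4 and 4.7.2]{BGL}.
If $d=3$, every point is the centre of an isothermal chart
onto the unit disc, contained in the geodesic ball of radius $1$,
whose conformal factor lies between $c$ and $C$.

\section{The magnetic Laplacian}\label{Sec.Laplace}

Let $A\in C^1(\R^d;\R^d)$.
The operator $-\Delta_{D,A}^{\Omega_\eps}$ is defined by closing its form
on $C_0^\infty(\Omega_\eps)$.
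We transform it exactly as in \cite{KRT}.
Pull $A$ back by $\mathscr{L}$ and subtract the differential of the $C^1$ function
$\eps\int_0^u n\cdot A(\mathscr{L}(x,u'))\,\dd u'$.
The result has no $\dd u$ component.
It is a continuous family $\tilde A(\cdot,u)$ of 1-forms on $\Sigma$,
and $A_\eff=\tilde A(\cdot,0)$.
From now on $\nabla$ is the gradient on $\Sigma$, and
\[
 D:=\nabla+i\tilde A\,,\qquad
 G:=g\circ(1-\eps uL)^2\,,\qquad
 J:=\tfrac12\ln\det(1-\eps uL)=-\tfrac12\eps uM+\mathcal{O}(\eps^2)\,.
\]
The last expansion may be differentiated in $u$.
Multiplication by $\eps^{1/2}\ee{J}$ leads to a unitarily equivalent operator $H$ on
\[
 \mathcal{H}:=L^2(\Sigma\times I)=L^2(\Sigma;\mathcal{F})\,,
 \qquad \mathcal{F}:=L^2(I)\,.
\]
We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $\mathcal{F}$,
and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for those of $\mathcal{H}$ or $L^2(\Sigma)$.
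Inner products are linear in the second argument.
Let $\chi(u):=\cos(\pi u/2)$, $P:=\chi(\chi,\cdot)$ and $Q:=1-P$.
For an operator $X$ on $L^2(\Sigma)$ we put $X\oplus0:=X\otimes P$.

The object of study is
\[
 R:=(H_\ren+k)^{-1}\,,\qquad H_\ren:=H-\Big(\frac{\pi}{2\eps}\Big)^2 .
\]
An integration by parts in $u$ shows that the form of $H_\ren+k$ is
\begin{equation}\label{form}
 q_H[\ee{J}v]=\int_{\Sigma\times I}\ee{2J}
 \Big(G^{\mu\nu}\overline{D_\mu v}\,D_\nu v+(V_2+k)\,\bar vv\Big)
 +\int_\Sigma\mathfrak{t}[\ee{J}v]\,.
\end{equation}
Here $V_2:=\eps^{-2}\big(\partial_u^2J+(\partial_uJ)^2\big)=V_\eff+\mathcal{O}(\eps)$
and, for $f\in H_0^1(I)$,
\begin{equation}\label{t}
 \mathfrak{t}[f]:=\eps^{-2}\Big(|f'|^2-\frac{\pi^2}{4}|f|^2\Big)
 =\eps^{-2}\,\big|\chi\,(f/\chi)'\big|^2\geq\eps^{-2}|Qf|^2 .
\end{equation}
No derivative of the curvatures appears in \eqref{form}.
Operators on $\Sigma$ always carry Dirichlet conditions,
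that is, their forms are closed from compactly supported Lipschitz functions.

\section{A comparison operator}\label{Sec.compar}

We use the following variant of the operator inequalities of \cite[Sec.~6]{KRT}.
Let $T_1,T_2\geq1$ have forms $q_1,q_2$, let $\nu\leq1/2$,
and let $U$ map $\Dom q_2$ onto $\Dom q_1$. Then
\begin{equation}\label{sandwich}
 \|U-1\|\leq\nu,\quad \big|q_1[Uv]-q_2[v]\big|\leq\nu\,q_2[v]
 \quad\Longrightarrow\quad \|T_1^{-1}-T_2^{-1}\|\leq C\nu\,.
\end{equation}
Indeed, $(U^*T_1U)^{-1}$ lies between the operators $(1\pm\nu)^{-1}T_2^{-1}$.

Let $\HH$ be the operator on $\mathcal{H}$ with the form
\[
 q[v]:=\int_\Sigma\en[v]\,,\qquad
 \en[v]:=|Dv|^2+\tau[v]\,,\qquad
 \tau[v]:=\mathfrak{t}[\ee{J}v]+(V_\eff+k)|v|^2
\]
on $\ee{-J}\Dom q_H$, where $|Dv|$ refers to the metric $g$.
By \eqref{form} and \eqref{sandwich} with $U=\ee{J}$,
\begin{equation}\label{model}
 \|R-\HH^{-1}\|\leq C\eps\,.
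\end{equation}
By \eqref{t}, at every point of $\Sigma$ we have
\begin{equation}\label{gap}
 |v|^2\leq\tau[v]\,,\qquad |Qv|^2\leq C_0\,\eps^2\,\tau[v]\,.
\end{equation}

\emph{Until Theorem~\ref{Thm.main} we may assume that all coefficients are smooth.}
To see this, approximate $\hat\Sigma$ in the strong $C^2$ topology
by a $C^\infty$ immersion, and $\tilde A$ uniformly by a smooth family
\cite[Chap.~2]{Hirsch}.
Do it so that $g$, $J$, $\partial_uJ$, $V_\eff$ and $\tilde A$
change by at most $\eps^3$.
Since $|\partial_uv|^2+|v|^2\leq C\tau[v]$,
the form $q$ changes by a factor $1+\mathcal{O}(\eps)$.
So does the form of $h_\eps+k$, for any $a_\eps$ and $W_\eps\geq0$.
By \eqref{sandwich}, with $U$ accounting for the change of the surface measure,
the resolvents change by $\mathcal{O}(\eps)$.
No bound on derivatives of the new coefficients will enter the constants.

We call $v$ \emph{smooth} if it belongs to $C^\infty(\Sigma\times\bar I)$
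and vanishes for $u=\pm1$.
If $v\in\Dom q$, the diamagnetic inequality gives
$|v|\in H_0^1(\Sigma)$ and $|\nabla|v||\leq|Dv|$.
Functions on $\Sigma$ are extended by zero to $\hat\Sigma$.

\begin{lemma}\label{Lem.dom}
Let $v$ be smooth with $\int\en[v]<\infty$,
and let $|v|$ be dominated by a function in $H_0^1(\Sigma)$.
Then $v\in\Dom q$, and $\theta_jv\to v$ in the form norm
for some compactly supported Lipschitz functions $\theta_j$ on $\Sigma$.
\end{lemma}
\begin{proof}
The function $w:=|v|$ lies in $H^1(\Sigma)$, hence in $H_0^1(\Sigma)$ by domination.
Choose Lipschitz functions $0\leq w_j\leq w$, compactly supported in $\{w>0\}$,
which converge to $w$ in $H^1$ and almost everywhere.
For $\theta_j:=w_j/w$ we have
$\en[v-\theta_jv]\leq|\nabla(w-w_j)|^2+(1-\theta_j)^2\en[v]$,
and this tends to zero in $L^1$.
\end{proof}

The lemma justifies the nonlinear test functions used below.
For $v\in\Dom\HH$ and real bounded Lipschitz $\theta$,
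\begin{equation}\label{identity}
 \int\theta\,\en[v]+\frac12\int\nabla\theta\cdot\nabla|v|^2
 =\Re\int\theta\,(v,\HH v)\,.
\end{equation}
For smooth $v\in\Dom\HH$, testing with $\theta v\,(|v|^2+\nu^2)^{-1/2}$,
where $\theta\geq0$ and $\nu\to0$, gives Kato's inequality
\begin{equation}\label{Kato}
 -\Delta|v|\leq|\HH v|\qquad\text{weakly on }\hat\Sigma\,.
\end{equation}

Finally, we introduce the regularized resolvent
\[
 S:=\int_{\eps^2}^1\ee{-2s\HH}\,\dd s\,.
\]
By local elliptic regularity, $Sf$ is smooth
and $\{Sf:\|f\|\leq1\}$ is bounded in $C^\infty(\Sigma\times\bar I)$.
Boundedness in $C^\infty$ is always meant on compact sets,
with bounds that may depend on all the data.
The spectral theorem gives
\begin{equation}\label{S}
 \|\HH S\|\leq1\,,\qquad
 q[\HH^{-1}f-Sf_*]\leq C\eps^2\|f\|^2
 \quad\text{for}\quad f_*:=2(1-\ee{-2\HH})^{-1}f\,.
\end{equation}

\section{Almost proportionality of states}\label{Sec.rank}

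We regard $z=(z_1,\dots,z_m)\in\mathcal{F}^m$ as an operator $\C^m\to\mathcal{F}$
with Hilbert--Schmidt norm $|z|$ and singular values $\sigma_1\geq\sigma_2\geq\dots$.
Quadratic forms are summed over the components.
The distance from $z$ to the operators of rank at most one is
\[
 \df(z):=(|z|^2-\sigma_1^2)^{1/2}\leq|Qz|\,.
\]

\begin{proposition}\label{Prop.rank}
To each $f\in\mathcal{H}$ one can assign a function $N_f\geq0$ on $\Sigma$,
with $N_{\lambda f}=|\lambda|N_f$, so that the following holds.
\begin{enumerate}
\item[\rm(i)] $\|N_f\|_{H^1(\Sigma)}\leq C\|f\|$,
and $\{N_f^2:\|f\|\leq1\}$ is bounded in $C^\infty(\Sigma)$.
\item[\rm(ii)] For any finite family $f_1,\dots,f_m$, everywhere on $\Sigma$,
\[
 \df(Sf_1,\dots,Sf_m)^2\leq C_1\,\delta_\eps^2\sum_iN_{f_i}^2\,.
\]
\end{enumerate}
\end{proposition}

Write $|z_1\wedge z_2|^2:=|z_1|^2|z_2|^2-|(z_1,z_2)|^2$ for the Gram determinant.
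We have
\[
 \df(z)^4\leq|z|^4-\sum_i\sigma_i^4=\sum_{i,j}|z_i\wedge z_j|^2 .
\]
Hence (ii) follows from
\begin{equation}\label{pair}
 |Sf_1\wedge Sf_2|\leq C\delta_\eps^2\,N_{f_1}N_{f_2}\,,
\end{equation}
which is what we prove for $d\geq3$.

\subsection{Case of $d\geq4$}

The argument of this subsection works in every dimension.
It starts from the fact that two orthogonal states
cannot both have small energy near a point.

\begin{lemma}\label{Lem.two}
Let $x\in\Sigma$, $r>0$ and $\dd\mu:=p_r(x,\cdot)\,\dd\Sigma$.
If smooth $v_1,v_2\in\Dom q$ are orthonormal in $L^2(\mu;\mathcal{F})$, then
\[
 E:=\int\big(\en[v_1]+\en[v_2]\big)\,\dd\mu
 \geq\frac{1}{4r\ee{2Kr}+2C_0\eps^2}\,.
\]
\end{lemma}
\begin{proof}
Let $z\in\mathcal{F}\otimes\C^2$ have the components $v_1,v_2$,
and write $z=w\xi$ with $w:=|z|$.
Define $y\in\R^3$ by $y_j:=(\xi,\mathsf{s}_j\xi)$,
where $\mathsf{s}_j$ are the Pauli matrices. Put
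\[
 F:=\tfrac12(\sqrt3\,w,\,wy)\in\R^4 ,
\]
with $F:=0$ where $w=0$.
For a unit vector $\nu\in\R^3$ we have
$|(\nu\cdot\mathsf{s}-\nu\cdot y)\xi|^2=1-(\nu\cdot y)^2$.
Since $\Re(\xi,D_\alpha\xi)=0$, in any direction $\alpha$,
\[
 \nu\cdot\partial_\alpha(wy)=(\nu\cdot y)\,\partial_\alpha w
 +2w\,\Re\big((\nu\cdot\mathsf{s}-\nu\cdot y)\xi,D_\alpha\xi\big)\,.
\]
The Cauchy--Schwarz inequality gives
$|\nabla(wy)|^2\leq|\nabla w|^2+4w^2|D\xi|^2$.
Thus $|\nabla F|\leq|Dz|$.
As $|F|\leq w\in H_0^1(\Sigma)$, we have $F\in H^1(\hat\Sigma)$.

A direct computation gives $|F|^2=w^2-|v_1\wedge v_2|^2/w^2\geq w^2-\sigma_2^2$.
By \eqref{gap},
\[
 \int|F|^2\,\dd\mu\geq2-C_0\eps^2E\,.
\]
Orthonormality implies $\int w^2y\,\dd\mu=0$.
Hence $w$ and $w\,\nu\cdot y$ are orthogonal in $L^2(\mu)$,
and their squared norms are at most $2$.
Bessel's inequality for the constant function $1$ yields
$(\int w\,\dd\mu)^2+(\int w\,\nu\cdot y\,\dd\mu)^2\leq2$ for every $\nu$.
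Therefore $|\int F\,\dd\mu|^2\leq3/2$.
The second inequality of \eqref{BE}, summed over the components of $F$, now gives
$\frac12-C_0\eps^2E\leq2r\ee{2Kr}E$.
\end{proof}

Let $v_1,v_2\in\Dom\HH$, $x\in\Sigma$ and $0<r<s\leq1$.
Put $v_i(r):=\ee{-(s-r)\HH}v_i$ and
\[
 \GG_{ij}(r):=\int p_r(x,\cdot)\,\big(v_i(r),v_j(r)\big)\,.
\]
By \eqref{identity} and polarization,
$\GG_{ij}'=2\int p_r(x,\cdot)\,\en(v_i(r),v_j(r))$.
So the matrix $\GG$ is non-decreasing.
By continuity near $x$, its limit as $r\to0$
dominates the Gram matrix of the vectors $(\ee{-s\HH}v_i)(x)$.
Suppose that these are linearly independent.
Computing the trace in a $\GG(r)$-orthonormal basis, we get from Lemma~\ref{Lem.two}
\[
 (\ln\det\GG)'=\tr(\GG^{-1}\GG')\geq\frac{1}{2r\ee{2Kr}+C_0\eps^2}
 \geq\frac1{2r+C_0\eps^2}-K\,.
\]
The integral of the right hand side over $(0,s)$
is at least $\frac12\ln(s/\eps^2)-C$. Consequently,
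\begin{equation}\label{heat}
 |\ee{-s\HH}v_1\wedge\ee{-s\HH}v_2|^2
 \leq C\eps s^{-1/2}\,\big(\ee{s\Delta}|v_1|^2\big)\big(\ee{s\Delta}|v_2|^2\big)
\end{equation}
at $x$. This is trivially true in the linearly dependent case too.

Now set
\[
 n_s[f]^2:=\ee{s\Delta}|\ee{-s\HH}f|^2\,,\qquad
 N_f^2:=\int_{\eps^2}^1n_s[f]^2\,\dd s\,.
\]
For $s\leq s'\leq1$, apply \eqref{heat} to
$v_1=\ee{-s\HH}f_1$ and $v_2=\ee{-(2s'-s)\HH}f_2$.
The monotonicity of $\GG$ gives $\ee{s\Delta}|v_2|^2\leq n_{s'}[f_2]^2$.
By symmetry, for all $s,s'\leq1$,
\[
 |\ee{-2s\HH}f_1\wedge\ee{-2s'\HH}f_2|
 \leq C\eps^{1/2}(ss')^{-1/4}\,n_s[f_1]\,n_{s'}[f_2]\,.
\]
Integrating in $s,s'$ and using the Cauchy--Schwarz inequality, we obtain \eqref{pair}.
The first inequality of \eqref{BE} implies
$|\nabla n_s[f]|^2\leq\ee{2K}\ee{s\Delta}|D\ee{-s\HH}f|^2$. Hence
\[
 \|N_f\|_{H^1}^2\leq C\int_0^\infty q[\ee{-s\HH}f]\,\dd s\leq C\|f\|^2 .
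\]
The bounds in $C^\infty$ follow from the smoothing property
of $\ee{s\Delta}$ on $L^1$ for $s\geq\eps^2$.

\subsection{Case of $d=3$}

For $d\leq3$ we use a different $N_f$.
Take a maximal $1$-separated set $\{x_j\}$ in $\hat\Sigma$.
The balls $B(x_j,2)$ have bounded overlap.
Choose $\theta_j\in C_0^\infty(B(x_j,2))$ with values in $[0,1]$,
equal to $1$ on $B(x_j,1)$ and with $|\nabla\theta_j|\leq2$. Set
\begin{equation}\label{Nlow}
 N_f^2:=\sum_j\theta_j^2\int_{B(x_j,2)}\big(|Sf|^2+|\HH Sf|^2\big)\,.
\end{equation}
Then (i) holds, and $N_f(x)$ dominates the $L^2$ norms
of $Sf$ and $\HH Sf$ over $B(x,1)$.

Fix $x\in\Sigma$ and an isothermal chart centred at $x$,
with conformal factor $\gamma$ and polar coordinates $(\ee{t},\vartheta)$.
Let $\mathbb{D}_\rho$ be the coordinate disc of radius $\rho\leq1$,
and let $\mathcal{V}_\rho$ consist of the elements of $\Dom q$ vanishing outside it.
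Call $v\in\Dom q$ \emph{harmonic} in $\mathbb{D}_\rho$
if it is $q$-orthogonal to $\mathcal{V}_\rho$.
Such a $v$ is smooth over $\mathbb{D}_\rho\cap\Sigma$.
On the circle of radius $\ee{t}$ put
\[
 l[v]:=\int_0^{2\pi}\big(|D_\vartheta v|^2+\ee{2t}\gamma\,\tau[v]\big)\,\dd\vartheta\,.
\]

\begin{lemma}\label{Lem.circle}
Fix a two-dimensional space of functions harmonic in $\mathbb{D}_\rho$.
For almost every $t\in(\ln\eps,\ln\rho)$, every basis $v_1,v_2$
that is orthonormal in $L^2(\dd\vartheta;\mathcal{F})$ on the circle satisfies
\[
 \sqrt{l[v_1]}+\sqrt{l[v_2]}\geq1-C(\eps\ee{-t})^{1/4}.
\]
\end{lemma}
\begin{proof}
Write $l_i:=l[v_i]$ and $\beta:=\eps\ee{-t}\leq1$.
Since $|v_i|\in H_0^1(\Sigma)$,
on almost every circle not contained in $\Sigma$ it is an $H^1$ function with a zero.
Then $l_i\geq1/4$ and we are done.
So let the circle lie in $\Sigma$, and let $l_1,l_2\leq1$.

Take $c_1,c_2>0$ with $c_1+c_2=1$, and let $z$ have the components $\sqrt{c_i}\,v_i$.
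In a parallel frame along an arc, $D_\vartheta$ is the ordinary derivative.
Hence $\int|\partial_\vartheta\sigma_2|^2\leq1$,
while $\int\sigma_2^2\leq C\beta^2$ by \eqref{gap}.
It follows that $\sigma_*:=\max\sigma_2\leq C\beta^{1/2}$.

Let $\tilde z$ be obtained from $z$ by replacing each $\sigma_i$
with $(\sigma_i-\sigma_*)_+$.
This map is the identity minus the nearest-point projection
onto the convex set $\{\sigma_1\leq\sigma_*\}$, so it is $1$-Lipschitz.
It also commutes with unitary maps of $\mathcal{F}$.
Thus $|D_\vartheta\tilde z|\leq|D_\vartheta z|$, and $\tilde z$ has rank at most one.
The eigenvalues $\mu_1\geq\mu_2$ of $\int\tilde z^*\tilde z\,\dd\vartheta$ satisfy
$\mu_1+\mu_2\leq1$ and $\mu_1\mu_2\geq c_1c_2-C\beta^{1/2}$.

We claim that $\int|D_\vartheta\tilde z|^2\geq\mu_1\mu_2$.
If $\tilde z$ has a zero, the integral is at least $(\mu_1+\mu_2)/4$, which suffices.
Otherwise write $\tilde z_i=\varphi_i\phi$ on $[0,2\pi]$,
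with $|\phi|=1$ and $(\phi,D_\vartheta\phi)=0$.
The scalar functions $\varphi_i$ obey a common condition
$\varphi_i(2\pi)=\ee{2\pi i\alpha}\varphi_i(0)$ with $|\alpha|\leq1/2$.
With this condition, the two lowest eigenvalues of $-\partial_\vartheta^2$
are $\alpha^2$ and $(1-|\alpha|)^2$.
The minimax principle gives
\[
 \int|D_\vartheta\tilde z|^2\geq\sum_i\int|\varphi_i'|^2
 \geq\mu_1\alpha^2+\mu_2(1-|\alpha|)^2
 \geq\frac{\mu_1\mu_2}{\mu_1+\mu_2}\geq\mu_1\mu_2\,.
\]

Therefore $c_1l_1'+c_2l_2'\geq c_1c_2$, where $l_i':=l_i+C\beta^{1/2}$.
The choice $c_1/c_2=(l_2'/l_1')^{1/2}$ yields $\sqrt{l_1'}+\sqrt{l_2'}\geq1$.
\end{proof}

Let $v_1,v_2$ be harmonic in $\mathbb{D}_\rho$.
For $t<\ln\rho$ define the Hermitian matrices
\[
 \GG_{ij}(t):=\int_0^{2\pi}(v_i,v_j)\,\dd\vartheta\,,\qquad
 \mathsf{E}_{ij}(t):=\int_{\mathbb{D}_{\exp t}}\en(v_i,v_j)\,\dd\Sigma\,.
\]
Testing with radial cut-offs gives
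$\mathsf{E}_{ij}=\int(v_i,D_tv_j)\,\dd\vartheta$ for almost every $t$.
Thus $\GG'=2\mathsf{E}\geq0$.
In particular, the root mean square $m_\rho(v_i)$ of $|v_i|$ over $\mathbb{D}_\rho$,
taken for the Lebesgue measure of the chart,
is non-decreasing in $\rho$ and at least $|v_i(x)|$.
We claim that
\begin{equation}\label{ACF}
 |v_1\wedge v_2|(x)\leq
 C\min\Big\{1,\frac{\eps|\ln\eps|}{\rho}\Big\}\,m_\rho(v_1)\,m_\rho(v_2)\,.
\end{equation}
We may assume that $\rho>2\eps$ and that the left hand side is not zero.
Let $\nu:=1/|\ln\eps|$ and $X:=\mathsf{E}+\nu\GG>0$.
At a given $t$, change the basis so that $\GG=1$ and $X$ is diagonal,
with entries $X_i=\mathsf{E}_{ii}+\nu\geq\nu$.
Since $\int|D_tv_i|^2\,\dd\vartheta\geq\mathsf{E}_{ii}^2$, we have
\[
 X_{ii}'\geq\mathsf{E}_{ii}^2+l[v_i]+2\nu\mathsf{E}_{ii}=X_i^2-\nu^2+l[v_i]\,.
\]
By Lemma~\ref{Lem.circle}, for almost every $t>\ln\eps$,
\[
 (\ln\det X)'\geq\sum_i\Big(X_i+\frac{l[v_i]}{X_i}-\nu\Big)
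 \geq2-2\nu-C(\eps\ee{-t})^{1/4}.
\]
Integration gives $\det X(\ln\eps)\leq C(\eps/\rho)^2\det X(\ln\frac\rho2)$.
In the original basis, the left hand side is at least
$(2\pi\nu)^2|v_1\wedge v_2|^2(x)$.
As $\GG'=2\mathsf{E}$ and $\mathsf{E}$ is non-decreasing,
$X_{ii}(\ln\frac\rho2)\leq C\GG_{ii}(\ln\frac{3\rho}4)\leq Cm_\rho(v_i)^2$.
This proves \eqref{ACF}.

It remains to split $v=Sf$ into harmonic pieces.
Let $\rho_j:=2^{-j}$, $j\geq0$,
let $y_j$ be the $q$-orthogonal projection of $v$ onto $\mathcal{V}_{\rho_j}$,
and let $y_{-1}:=v$.
The Friedrichs inequality for $|y_j|$ gives
\[
 c\rho_j^{-2}\|y_j\|^2\leq q[y_j]=\langle y_j,\HH v\rangle\leq\|y_j\|\,N_f(x)\,.
\]
So $v^{(j)}:=y_{j-1}-y_j$ is harmonic in $\mathbb{D}_{\rho_j}$,
and $m_{\rho_j}(v^{(j)})\leq C\rho_jN_f(x)$.
For large $j$, Kato's inequality $-\Delta|y_j|\leq|\HH v|$ in $\mathbb{D}_{\rho_j}$
and the maximum principle give
$|y_j(x)|\leq C\rho_j^2\sup_{\mathbb{D}_{\rho_j}}|\HH v|\to0$.
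Thus $v(x)=\sum_jv^{(j)}(x)$.
We apply \eqref{ACF} to each pair of pieces of $Sf_1$ and $Sf_2$,
on the smaller of the two discs. Summation gives, at $x$,
\[
 |Sf_1\wedge Sf_2|
 \leq CN_{f_1}N_{f_2}\sum_{j\geq0}\min\{\rho_j,\eps|\ln\eps|\}
 \leq C\eps|\ln\eps|^2N_{f_1}N_{f_2}\,,
\]
which is \eqref{pair}.

\subsection{Case of $d=2$}

We keep \eqref{Nlow} and use arc length.
Fix $x\in\Sigma$ and write $v:=Sf$, $w:=|v|$, $N:=N_f(x)$
and $\mathcal{I}:=[x-\eps,x+\eps]$.
By \eqref{Kato}, $w$ becomes convex after adding a second primitive of $|\HH v|$.
The values and slopes of a convex function are locally controlled by its $L^1$ norm,
so $w+|w'|\leq CN$ on $\mathcal{I}$.
If $\mathcal{I}\not\subset\Sigma$, then $w$ has a zero in $\mathcal{I}$.
In that case $w(x)\leq C\eps N$ for every $f$, and (ii) holds at $x$.

If $\mathcal{I}\subset\Sigma$, an integration by parts gives
\[
 \int_{\mathcal{I}}\en[v]
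 =\big[ww'\big]_{x-\eps}^{x+\eps}+\Re\int_{\mathcal{I}}(v,\HH v)
 \leq CN\big(w(x)+\eps N\big)\,.
\]
Pass to a parallel frame over $\mathcal{I}$.
Then $D$ is the ordinary derivative,
and $P$ becomes a family $P(y)$ of rank-one projections.
Its mean over $\mathcal{I}$ has trace one.
Hence the mean is at most $1/2$ on the orthogonal complement
of a top eigenvector $\phi_0$.
If $v(x)\perp\phi_0$, then \eqref{gap} yields
\[
 \frac{w(x)^2}2
 \leq\frac1{2\eps}\int_{\mathcal{I}}|(1-P(y))v(x)|^2\,\dd y
 \leq C\eps\int_{\mathcal{I}}\en[v]\,,
\]
and so $w(x)\leq C\eps N$.
Both sides of (ii) are invariant under unitary mixing of $f_1,\dots,f_m$.
We may thus assume that $Sf_i(x)\perp\phi_0$ for $i\geq2$.
Then $\df^2\leq\sum_{i\geq2}|Sf_i(x)|^2\leq C\eps^2\sum_iN_{f_i}(x)^2$.
The proof of Proposition~\ref{Prop.rank} is complete.

\section{The transverse profile}\label{Sec.profile}

We first turn the pointwise information into an energy estimate.
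Let $z=(z_1,\dots,z_m)$ have smooth components in $\Dom\HH$,
and let $\eta\in H^1(\Sigma)$ be smooth and positive, with $\df(z)\leq\eta$.
Put $\Gamma:=zz^*$ and $w:=|z|=(\tr\Gamma)^{1/2}$.
On $O:=\{w>2\eta\}$ the top eigenvalue of $\Gamma$ exceeds $\frac34w^2$.
It is therefore simple, and its eigenprojection $\Pi$ is smooth.
Fix a smooth $\zeta_0:\R\to[0,1]$ equal to $0$ on $(-\infty,3]$
and to $1$ on $[4,\infty)$, and define
\begin{equation}\label{T}
 \zeta:=\zeta_0(w/\eta)\,,\qquad T:=\zeta\,\Pi\,,
\end{equation}
with $T:=0$ outside $O$.
Note that $T(x)$ is a continuous function of $\Gamma(x)$ and $\eta(x)$ alone.

\begin{lemma}\label{Lem.trunc}
The components of $r:=z-Tz$ belong to $\Dom q$, and
\[
 q[r]\leq C\|\eta\|_{H^1}\big(\|\HH z\|+\|\eta\|_{H^1}\big)\,,
\]
with $C$ independent of $m$.
\end{lemma}
\begin{proof}
Let $\theta:=\eta\,(w^2+\eta^2)^{-1/2}$. A computation gives
\[
 \Re\,\en(\theta z,z)=\theta\big(\en[z]-|\nabla w|^2\big)+\theta^3|\nabla w|^2
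 +(1-\theta^2)^{3/2}\,\nabla\eta\cdot\nabla w\,.
\]
The integral of the left hand side is
$\Re\langle\theta z,\HH z\rangle\leq\|\eta\|\|\HH z\|$.
Also $\|\nabla w\|\leq\|\HH z\|$. Hence
\begin{equation}\label{absorb}
 \int_{\{w\leq4\eta\}}|Dz|^2
 +\int_{\{w>4\eta\}}\frac\eta w\big(|Dz|^2-|\nabla w|^2\big)
 \leq C\|\eta\|_{H^1}\|\HH z\|\,.
\end{equation}

On $O$, let $\Pi'$ be the top eigenprojection of $z^*z$, so that $\Pi z=z\Pi'$.
With $\xi:=z/w$, the top eigenvalue of $\xi\xi^*$ and of $\xi^*\xi$
is separated from the others by at least $1/2$.
In operator norms, with $D\Pi:=[D,\Pi]$, we thus have
\begin{equation}\label{proj}
 \|D\Pi\|+\|\nabla\Pi'\|\leq C|D\xi|\,,\qquad
 w^2|D\xi|^2=|Dz|^2-|\nabla w|^2 .
\end{equation}
Now $r=z\Xi$ with the Hermitian matrix $\Xi:=1-\zeta\Pi'$.
We have $|r|\leq4\eta$ and $w\|\nabla\Xi\|\leq C(|Dz|+|\nabla\eta|)$.
By Lemma~\ref{Lem.dom}, the components of $r$ and $r\Xi$ lie in $\Dom q$.
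Since $\Xi$ only mixes components, $\tau[r]=\tau(r\Xi,z)$. Therefore
\[
 q[r]=\Re\langle r\Xi,\HH z\rangle+\int\mathcal{R}\,,\qquad
 \mathcal{R}:=|Dr|^2-\Re\big(D(r\Xi),Dz\big)\,.
\]
The first term is at most $4\|\eta\|\|\HH z\|$.
On $\{w\leq4\eta\}$ we use $|\mathcal{R}|\leq C(|Dz|^2+|\nabla\eta|^2)$.

On $\{w>4\eta\}$ we have $r\Xi=r$, so $\mathcal{R}=-\Re(Dr,Dy)$ with $y:=z-r$.
There $y=\Pi y\Pi'$ and $r=(1-\Pi)r(1-\Pi')$, whence
\begin{align*}
 Dy&=\Pi(Dy)\Pi'+(D\Pi)y+y\nabla\Pi'\,,\\
 Dr&=(1-\Pi)(Dr)(1-\Pi')-(D\Pi)r-r\nabla\Pi'\,.
\end{align*}
Each term lies in one of the four mutually orthogonal blocks
determined by $\Pi$ and $\Pi'$.
Only the off-diagonal blocks are shared, and
\[
 (Dr,Dy)=-\big((D\Pi)r,\,y\nabla\Pi'\big)-\big(r\nabla\Pi',\,(D\Pi)y\big)\,.
\]
By \eqref{proj}, $|\mathcal{R}|\leq C\eta w|D\xi|^2$ on this set.
Now \eqref{absorb} finishes the proof.
\end{proof}

The operator $T$ depends on $z$.
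Our next task is to find one $T$ that works for all states.
We set $q=+\infty$ outside $\Dom q$,
so that $q$ is lower semicontinuous on $\mathcal{H}$.
Let $f_1,f_2,\dots$ be dense in the unit sphere of $\mathcal{H}$,
and fix a smooth $\eta_0>0$ with $\|\eta_0\|_{H^1}\leq\delta_\eps$.
For $\lambda$ in the simplex $\{\lambda\in[0,1]^m:\sum\lambda_i=1\}$,
let $T_\lambda$ be given by \eqref{T} with
\[
 z:=\big(\sqrt{\lambda_i}\,Sf_i\big)_{i\leq m}\,,\qquad
 \eta^2:=\eta_0^2+C_1\delta_\eps^2\sum_i\lambda_iN_{f_i}^2\,.
\]
Proposition~\ref{Prop.rank}, Lemma~\ref{Lem.trunc} and \eqref{S} give
\[
 \sum_{\lambda_i>0}\lambda_i\,q[(1-T_\lambda)Sf_i]\leq C_2\delta_\eps\,.
\]
The sets $\mathcal{C}_i:=\{\lambda:q[(1-T_\lambda)Sf_i]\leq C_2\delta_\eps\}$
are closed, by dominated convergence and lower semicontinuity.
Every $\lambda$ belongs to some $\mathcal{C}_i$ with $\lambda_i>0$.
The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that
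closed sets with this property have a common point.
Choose one for each $m$.

The corresponding functions $\eta^2$ and integral kernels of $\Gamma$
are bounded in $C^\infty$, uniformly in $m$.
Along a subsequence they converge in $C^\infty$.
The limits still satisfy $\eta\geq\eta_0$ and $\tr\Gamma-\|\Gamma\|\leq\eta^2$.
From now on, $O$, $\Pi$, $\zeta$ and $T$ refer to these limits.
Lower semicontinuity and the density of the $f_i$ yield
\begin{equation}\label{common}
 q[Sf-TSf]\leq C_2\delta_\eps\|f\|^2\qquad\text{for all }f\in\mathcal{H}\,.
\end{equation}

The range of $\Pi$ is a complex line bundle over $O$, possibly non-trivial.
The last step replaces it with a globally defined function.

\begin{proposition}\label{Prop.profile}
There is a smooth $\phi$ such that, everywhere on $\Sigma$,
\begin{equation}\label{phase}
 |\phi|=1\,,\qquad|\phi-\chi|\leq C\big(|Q\phi|+\eps\big)\,,
\end{equation}
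and which has the following property.
For every $f\in\mathcal{H}$ there is $\varphi\in C^\infty(\Sigma)$
with $|\varphi|\leq|Sf|$ and $q[Sf-\varphi\phi]\leq C\delta_\eps\|f\|^2$.
\end{proposition}
\begin{proof}
By transversality \cite[Chap.~3]{Hirsch}, the line bundle has a smooth section
$\varsigma$ with $|\varsigma-\Pi\chi|\leq\eps$
whose zero set $Z$ is empty or a closed submanifold of $O$ of codimension two.
As $\varsigma$ takes values in the range of $\Gamma$,
it is smooth on $O\times\bar I$ and vanishes for $u=\pm1$.

There is a continuous $\Theta$ with $\en[TSf]\leq\Theta\|f\|^2$ for all $f$.
Cover $Z$ by a locally finite family of compact pieces.
Each has zero capacity, so it admits cut-offs $\theta_j$,
equal to $1$ near the piece, with arbitrarily small support and $H^1$ norm.
Taking $\theta:=1-\prod_j(1-\theta_j)$, we obtain a smooth $\theta:O\to[0,1]$,
equal to $1$ near $Z$, with
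$\int_O\Theta\,(\theta^2+|\nabla\theta|^2)\leq\eps$.
By \eqref{common},
\[
 q[Sf-(1-\theta)TSf]\leq C\delta_\eps\|f\|^2 .
\]

The support of $(1-\theta)\zeta$ is closed in $\Sigma$ and lies in $O\setminus Z$.
Choose a smooth $\theta_*:\Sigma\to[0,1]$, equal to $1$ on this set
and supported in $O\setminus Z$. Put
\[
 \tilde\phi:=\theta_*\frac{\varsigma}{|\varsigma|}+(1-\theta_*)\chi\,,
 \qquad\phi:=\frac{\tilde\phi}{|\tilde\phi|}\,.
\]
The number $(\chi,\varsigma)/|\varsigma|=(\Pi\chi,\varsigma)/|\varsigma|$
is within $\eps$ of $|\varsigma|$.
Hence $|\tilde\phi|\geq1/2$, and $(\chi,\phi)$ is within $2\eps$ of $[0,\infty)$.
Together with $1-|(\chi,\phi)|\leq|Q\phi|$, this gives \eqref{phase}.
Finally, $(1-\theta)TSf=\varphi\phi$ with $\varphi:=(1-\theta)\zeta\,(\phi,Sf)$.
\end{proof}

\section{A dimensional reduction}\label{Sec.reduction}

With the profile $\phi$ of Proposition~\ref{Prop.profile}, define
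\begin{equation}\label{coeff}
 a_\eps:=\Im(\phi,D\phi)\,,\qquad
 W_\eps:=|D\phi-ia_\eps\phi|^2+\mathfrak{t}[\ee{J}\phi]\geq0\,,
\end{equation}
and let $h_\eps$ be as in \eqref{new}.
Since $D\phi-ia_\eps\phi$ is orthogonal to $\phi$, for scalar $\varphi$ we have
\[
 \en[\varphi\phi]=|(\nabla+ia_\eps)\varphi|^2+(V_\eff+W_\eps+k)|\varphi|^2 .
\]
Thus the isometry $\iota:\varphi\mapsto\varphi\phi$
identifies the form of $h_\eps+k$ with a restriction of $q$.
By Lemma~\ref{Lem.dom}, the functions $\varphi$ of Proposition~\ref{Prop.profile}
lie in the form domain of $h_\eps$.

Put $R_\phi:=\iota(h_\eps+k)^{-1}\iota^*$.
Then $R_\phi f$ is the $q$-orthogonal projection of $\HH^{-1}f$
onto the image of that form domain.
By \eqref{S} and Proposition~\ref{Prop.profile},
\[
 0\leq\langle f,(\HH^{-1}-R_\phi)f\rangle
 =\min_\varphi q[\HH^{-1}f-\varphi\phi]\leq C\delta_\eps\|f\|^2 .
\]
Next, \eqref{phase} and \eqref{gap} give
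$\|\varphi\phi-\varphi\chi\|^2\leq C\eps^2q[\varphi\phi]$.
Hence $\|R_\phi-(h_\eps+k)^{-1}\oplus0\|\leq C\eps$.
Recalling \eqref{model} and undoing the smoothing, we obtain our main result.

\begin{theorem}\label{Thm.main}
Assume \eqref{Ass.basic} and \eqref{Ass.ext}, and let $k\geq2+\sup|V_\eff|$.
There are $C,\eps_0>0$, depending only on $d$, $\varrho$ and $k$,
with the following property.
For every $\eps\leq\eps_0$ and every $A\in C^1(\R^d;\R^d)$
there exist a continuous real 1-form $a_\eps$
and a continuous function $W_\eps\geq0$ on $\Sigma$ such that
$h_\eps=(-i\nabla+a_\eps)^2+V_\eff+W_\eps$ satisfies
\[
 \big\|(H_\ren+k)^{-1}-(h_\eps+k)^{-1}\oplus0\big\|\leq C\delta_\eps\,,
\]
where $\delta_\eps$ is given by \eqref{rate}.
\end{theorem}

\begin{remark}[Electric field]
The theorem remains true, with the same constants,
if any continuous non-negative potential is added to $-\Delta_{D,A}^{\Omega_\eps}$.
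One includes it in $\tau$, which preserves \eqref{gap}.
Its expectation in the state $\phi$ is then added to $W_\eps$.
\end{remark}

\subsection{Optimality}\label{Sec.opt}

In both examples $\Sigma=\R^{d-1}$, and $t=\eps u$ is the normal coordinate.

\subsubsection{The effective Hamiltonian has to be modified}
Let $A=t\,x_1^2\,\dd x_1$, so that $h_\eff=-\Delta$.
The commutator of the magnetic derivatives in $x_1$ and $t$
gives $-\Delta_{D,A}^{\Omega_\eps}\geq x_1^2$.
Hence $x_1R^{1/2}$ is bounded for fixed $\eps$.
Let $f_j$ be translates of one $f\in C_0^\infty(\Sigma)$
that run to infinity in the direction $x_1$.
Then $\langle f_j\chi,Rf_j\chi\rangle\to0$,
whereas $\langle f_j,(h_\eff+k)^{-1}f_j\rangle$ does not depend on $j$. Therefore
\[
 \|R-(h_\eff+k)^{-1}\oplus0\|\geq1/k\qquad\text{for every }\eps\,.
\]
So \eqref{old} fails for a fixed polynomial field.
On the line every vector potential is a pure gauge.
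For $d=2$ the same bound thus holds for any $h_\eps$ with $W_\eps=0$.

\subsubsection{No uniform rate is better than $\eps$}
Fix $\eps$, let $A=\cos(jx_1)\,\dd t$,
and let $H_j$ be the renormalized operator in this gauge.
Fix $0\neq\varphi\in C_0^\infty(\Sigma)$,
and put $\psi:=\varphi\chi$ and $f:=(-\Delta+k+\frac12)\varphi$. Then
\[
 (H_j+k)\psi-f\chi=-2i\cos(jx_1)\,\partial_t\psi+\tfrac12\cos(2jx_1)\,\psi\,,
\]
which tends to zero in $H^{-1}$ as $j\to\infty$.
As $|A|\leq1$, the resolvents are bounded from $H^{-1}$ to $L^2$ uniformly in $j$.
So $(H_j+k)^{-1}f\chi\to\psi$.
In the gauge of Section~\ref{Sec.Laplace},
$R=U_j(H_j+k)^{-1}U_j^*$ with $U_j:=\ee{i\eps u\cos(jx_1)}$.
Since $u\chi\perp\chi$, for small $\eps$ we get
\[
 \liminf_{j\to\infty}\|QR\|\,\|f\|
 \geq\liminf_{j\to\infty}\|QU_j\psi\|\geq c\,\eps\|\varphi\|\,.
\]
For large $j$, the distance from $R$ to \emph{every} operator $X\oplus0$
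is therefore at least a fixed multiple of $\eps$.

\section{The exact rate for bounded tangential fields}\label{Sec.exact}

We return to the original $C^2$ hypersurface and drop \eqref{Ass.ext}.
Instead we assume
\begin{equation}\label{Ass.A}
 \fbox{$|\tilde A(x,u)-\tilde A(x,0)|_g\leq b\,\eps$ \quad on $\Sigma\times I$,}
\end{equation}
which follows from the magnetic hypothesis of \cite{KRT}.
Constants may now depend on $b$ too.
Define
\[
 A_\av:=\int_I\tilde A(\cdot,u)\,\chi(u)^2\,\dd u\,,\qquad
 h_\av:=(-i\nabla+A_\av)^2+V_\eff\,,
\]
and let $q_\av$ and $q_\eff$ be the forms of $h_\av+k$ and $h_\eff+k$.
They have the same domain and agree up to a factor $1+\mathcal{O}(\eps)$.
By \eqref{sandwich},
\begin{equation}\label{av}
 \|(h_\av+k)^{-1}-(h_\eff+k)^{-1}\|\leq C\sup|A_\av-A_\eff|_g\leq C\eps\,.
\end{equation}
We measure the roughness of the mean curvature by
\begin{equation}\label{omega}
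 \omega(\eps):=\sup_{\|f\|=1}\ \inf_{\xi\in\Dom q_\eff}
 \Big(\|M(h_\eff+k)^{-1}f-\xi\|^2+\eps^2q_\eff[\xi]\Big)\,.
\end{equation}
For a unit vector $f\in L^2(\Sigma)$ let $\varphi_f:=(h_\av+k)^{-1}f$ and
\[
 \omega_f:=\min_\xi\big(\|M\varphi_f-\xi\|^2+\eps^2q_\av[\xi]\big)\leq C\,.
\]
By \eqref{av}, the quantities $\eps^2+\sup_f\omega_f$
and $\eps^2+\omega(\eps)$ are comparable.

Let $q_\av$ act on functions on $\Sigma\times I$ with $u$ as a parameter.
For $\psi=\ee{J}v$, write \eqref{form} as
\[
 q_H[\psi]=q_\av[v]+\int_\Sigma\mathfrak{t}[\psi]+\mathfrak{r}[v]\,.
\]
Then $|\mathfrak{r}[v]|\leq C\eps\,q_\av[v]$.
The terms of first order in $\mathfrak{r}$ are linear in $\eps u$
or in $\tilde A-A_\av$, and both have zero mean for the weight $\chi^2$.
Writing $Pv=\varphi\chi$, we thus have
$|\mathfrak{r}[Pv]|\leq C\eps^2q_\av[\varphi]$.
Young's inequality for the mixed term gives
\begin{equation}\label{split}
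 \big|q_H[\psi]-q_\av[\varphi]-\mathcal{E}\big|
 \leq\tfrac12\mathcal{E}+C\eps^2q_\av[\varphi]\,,\qquad
 \mathcal{E}:=q_\av[Qv]+\int_\Sigma\mathfrak{t}[\psi]\,.
\end{equation}
By \eqref{t}, $\|Q\psi\|^2\leq\eps^2\mathcal{E}$ and $\|Qv\|^2\leq C\eps^2q_H[\psi]$.
Since $(\chi,u\chi)=0$, it follows that
\[
 \|P\psi-Pv\|\leq C\eps^2\|\varphi\|+C\eps\|Qv\|\leq C\eps^2q_H[\psi]^{1/2}.
\]
The functional
$\Phi(\psi):=q_H[\psi]-2\Re\langle f\chi,\psi\rangle+q_\av[\varphi_f]$
therefore satisfies
\begin{equation}\label{Phi}
 \big|\Phi(\psi)-q_\av[\varphi-\varphi_f]-\mathcal{E}\big|
 \leq\tfrac12\mathcal{E}+C\eps^2\big(1+q_H[\psi]\big)\,.
\end{equation}
It attains its minimum at $\psi=Rf\chi$, and the minimum equals
\[
 \Phi_f:=\langle f,(h_\av+k)^{-1}f\rangle-\langle f\chi,Rf\chi\rangle\,.
\]

For an upper bound, take $v=(\varphi_f+\frac12\eps u\xi)\chi$,
where $\xi$ realizes $\omega_f$. Then $\|\xi\|\leq C$ and
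\[
 \eps^{-1}\partial_u(\psi/\chi)=\tfrac12(\xi-M\varphi_f)
 +\mathcal{O}(\eps)\big(|\varphi_f|+|\xi|\big)\,.
\]
By \eqref{t}, $\mathcal{E}\leq C(\omega_f+\eps^2)$,
and $q_H[\psi]\leq C$ by \eqref{split}.
Thus $\Phi_f\leq C(\omega_f+\eps^2)$.

For a lower bound, take $\psi=Rf\chi$, for which $q_H[\psi]\leq1$.
By \eqref{Phi},
\[
 q_\av[\varphi-\varphi_f]+\tfrac12\mathcal{E}\leq\Phi_f+C\eps^2 .
\]
Put $\xi:=2\eps^{-1}|u\chi|^{-2}(u\chi,Qv)$.
Then $\eps^2q_\av[\xi]\leq C\mathcal{E}$, and the expansion of $J$ gives
\[
 (u\chi,Q\psi)=(u\chi,\ee{J}v)=\tfrac12\eps|u\chi|^2(\xi-M\varphi)
 +\mathcal{O}\big(\eps^2|\varphi|+\eps|Qv|\big)\,.
\]
Hence $\|\xi-M\varphi\|^2\leq C(\mathcal{E}+\eps^2)$,
and so $\omega_f\leq C(\mathcal{E}+q_\av[\varphi-\varphi_f]+\eps^2)$.
Altogether,
\[
 c\,\omega_f-C\eps^2\leq\Phi_f\leq C(\omega_f+\eps^2)\,,\qquad
 \|QRf\chi\|\leq\eps\,\mathcal{E}^{1/2}\leq C(\omega_f+\eps^2)\,.
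\]

These estimates control all blocks of $R-(h_\av+k)^{-1}\oplus0$ except $QRQ$.
For that block,
\[
 \|QRQ\|=\sup_\psi\frac{\|Q\psi\|^2}{q_H[\psi]}\leq\eps^2 .
\]
Suppose that $\inf\sigma(h_\eff)\leq\eps^{-2}$.
Then there is a unit vector $\varphi$ with $q_\av[\varphi]\leq C\eps^{-2}$,
and the choice $v=\varphi\sin(\pi u)$ shows that $\|QRQ\|\geq c\eps^2$.
The norm of the resolvent difference is thus at least $c\eps^2$
and at least $c\sup_f\omega_f-C\eps^2$.
A convex combination of the two bounds completes the proof of the following theorem.

\begin{theorem}\label{Thm.exact}
Assume \eqref{Ass.basic} and \eqref{Ass.A}, and let $\eps\leq\eps_0$. Then
\[
 c\big(\eps^2+\omega(\eps)\big)
 \leq\big\|(H_\ren+k)^{-1}-(h_\av+k)^{-1}\oplus0\big\|
 \leq C\big(\eps^2+\omega(\eps)\big)\,,
\]
where the lower bound requires $\inf\sigma(h_\eff)\leq\eps^{-2}$.
The constants $c,C,\eps_0$ depend only on $d$, $\varrho$, $k$ and $b$.
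\end{theorem}

Suppose that $M$ is H\"older continuous of order $s\in(0,1]$
for the intrinsic distance, with constant $\Lambda$. The function
\[
 M_\eps(x):=\inf_y\big(M(y)+\Lambda\eps^{s-1}\operatorname{dist}(x,y)\big)
\]
satisfies $|M-M_\eps|\leq\Lambda\eps^s$ and $|\nabla M_\eps|\leq\Lambda\eps^{s-1}$.
The choice $\xi=M_\eps(h_\eff+k)^{-1}f$ in \eqref{omega}
gives $\omega(\eps)=\mathcal{O}(\eps^{2s})$.
Suppose next that the derivative of $\tilde A$ with respect to $t=\eps u$
is uniformly Lipschitz in $t$, as it is for a homogeneous field.
Then $A_\av-A_\eff=\mathcal{O}(\eps^2)$, because $\chi^2$ is even.
Using \eqref{av} and the lower bound on $QRQ$,
we can now sharpen \eqref{old} itself.

\begin{corollary}\label{Cor.exact}
Let $\Sigma$ and $A$ be fixed, and assume \eqref{Ass.basic} and \eqref{Ass.A}
for all small $\eps$.
\begin{enumerate}
\item[\rm(i)] The convergence \eqref{old} holds if and only if $\omega(\eps)\to0$.
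Its error is $\mathcal{O}(\eps)$ if and only if $\omega(\eps)=\mathcal{O}(\eps)$,
in particular if $M$ is H\"older continuous of order $1/2$.
\item[\rm(ii)] If $M$ is Lipschitz, the error for $h_\av$ is of exact order $\eps^2$.
If moreover $\partial_t\tilde A$ is uniformly Lipschitz in $t$,
the same is true for $h_\eff$.
\end{enumerate}
\end{corollary}

\section{Spectral consequences}\label{Sec.spec}

Let $\lambda_n(X)$ be the $n$-th minimax value of a semibounded operator $X$.
It is the $n$-th eigenvalue below the essential spectrum if there is one,
and the bottom of the essential spectrum otherwise.
The numbers $(\lambda_n(X)+k)^{-1}$ are the max-min values of $(X+k)^{-1}$.
They are $1$-Lipschitz for the operator norm
and are not affected by adding a zero block.
Theorems~\ref{Thm.main} and~\ref{Thm.exact} therefore give the following.

\begin{corollary}
Under the hypotheses of Theorem~\ref{Thm.main}, for all $n$ and all $A$,
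\[
 |\lambda_n(H_\ren)-\lambda_n(h_\eps)|
 \leq C\delta_\eps\,\big(\lambda_n(H_\ren)+k\big)\big(\lambda_n(h_\eps)+k\big)\,.
\]
Under the hypotheses of Theorem~\ref{Thm.exact}, the same holds
with $h_\av$ and $\eps^2+\omega(\eps)$ in place of $h_\eps$ and $\delta_\eps$.
\end{corollary}

\end{document}
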